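\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\mom}[2]{\big\|\,#1\,\big\|_{L^{#2}}}

\title{Beyond golfing: Exact matrix completion by nuclear norm
minimization at the information-theoretic sampling rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The completion of an $n\times n$ matrix of rank $r$ and coherence $\mu$ is
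studied, each entry being revealed independently with probability $p$. No
method succeeds for all such matrices unless $p$ is at least of order
$\mu r\log(n)/n$. The best earlier guarantee for nuclear norm minimization
that we know of is larger by a factor $\log(\mu r)$. We prove that, for every
$\theta>0$,
\[
  p\ge\frac{\mu r}{n}\big((1+\theta)\log n+C_\theta\log(\mu r)\big)
\]
suffices. Thus the convex program attains the optimal order for every rank
and coherence. For $\mu r=n^{o(1)}$ and $\mu\ge2$ it also attains the optimal
constant, which is one. The dual certificate is built from a Neumann series in
which no product uses the same observation twice.

As an application we obtain an a priori parameter rule and a linear
convergence rate for Tikhonov regularization with a nuclear norm penalty, at
the same sampling rate.
\end{abstract}

\section{Introduction}

Let $M\in\R^{n\times n}$ have rank $r\ge1$ and singular value decomposition
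$M=U\Sigma V^\top$, with $U,V\in\R^{n\times r}$. We observe the entries of $M$
on a random set $\Omega\subset\{1,\dots,n\}^2$ which contains each position
independently with probability $p$, and we wish to find the other entries.
This is only possible if the singular vectors are spread out. We therefore
assume that the rows $u_a$ of $U$ and $v_b$ of $V$ satisfy the standard
\emph{incoherence condition}
\begin{equation}\label{eq:inc}
  |u_a|^2\le\nu,\qquad |v_b|^2\le\nu,\qquad \nu:=\frac{\mu r}{n},
\end{equation}
where necessarily $\mu\ge1$. Nothing is assumed about $\Sigma$. With $P_\Omega$
denoting the restriction to $\Omega$, the method proposed by Cand\`es and
Recht~\cite{CR} is
\begin{equation}\label{eq:nnm}
  \min_X\norm{X}_*\quad\text{subject to}\quad P_\Omega X=P_\Omega M,
\end{equation}
where $\norm{X}_*$ is the sum of the singular values. We speak of \emph{exact
recovery} if $M$ is the only minimizer.

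Cand\`es and Tao~\cite{CT} showed by a coupon collector argument that every
method needs $p\gtrsim\nu\log n$. This raised the question whether
\eqref{eq:nnm} succeeds at that rate. The gap was narrowed
in~\cite{CT,Gross,Recht,Chen,DC}, down to a factor $\log(\mu r)$ in the work of
Ding and Chen~\cite{DC}. We close it. Theorem~\ref{thm:main} replaces their
product $\log n\cdot\log(\mu r)$ by a sum, in which the coefficient of $\log n$
is arbitrarily close to one.

A related argument appears in the treatment of exact recovery for $\ell^1$-penalized
Tikhonov regularization by Lorenz, Schiffler and Trede~\cite{LST}, which
builds on work of Fuchs, Tropp, Dossal--Mallat and Gribonval--Nielsen. There
a strict source condition is obtained from the inverse of the Gram operator
restricted to the unknown support. This inverse is controlled a priori by
separating the diagonal of the Gram operator from its off-diagonal part and
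summing a Neumann series. We use the same splitting, with a tangent space in place
of the support. The splitting produces the sharp constant: the diagonal blocks
carry the coupon collector obstruction, and the off-diagonal part tends to
zero. Our certificate can also be written with a Neumann series, modified because its powers reuse
observations in a way that is hard to estimate. We delete all products in
which an observation is repeated. What remains still telescopes, and in each
estimate the sample can be divided into independent parts in whichever way
suits that estimate.

Section~\ref{sec:functional} states the optimality condition, and
section~\ref{sec:known} discusses earlier results and lists the inequalities
that we quote. Section~\ref{sec:main} constructs the certificate and proves
the main theorem. Section~\ref{sec:lower} compares it with a lower bound for
all methods, section~\ref{sec:tikh} treats noisy entries, and
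section~\ref{sec:concl} says what remains open.

\section{The nuclear norm functional}\label{sec:functional}

We write $\norm{\cdot}$ for operator norms, $\norm{\cdot}_F$ for the Frobenius
norm, $\norm{\cdot}_\infty$ for the largest modulus of an entry, and
$\norm{\cdot}_{\infty,2}$ for the largest Euclidean norm of a row or column. The
roles of the support and of the sign pattern are played by
\[
  T:=\{xV^\top+Uy^\top \mid x,y\in\R^{n\times r}\}
  \qquad\text{and}\qquad E:=UV^\top .
\]
By \eqref{eq:inc}, $\norm{E}_\infty\le\nu$ and $\norm{E}_{\infty,2}\le\sqrt\nu$.
With $P_U=UU^\top$ and $P_V=VV^\top$, the orthogonal projections onto $T$ and
$T^\perp$ are
\[
  P_TH=P_UH(\Id-P_V)+HP_V,\qquad P_{T^\perp}H=(\Id-P_U)H(\Id-P_V).
\]
In particular $\norm{P_{T^\perp}H}\le\norm{H}$. For a position $\omega=(a,b)$ put
$e_\omega=e_ae_b^\top$ and $\xi_\omega=P_Te_\omega$. Then
\begin{equation}\label{eq:frame}
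  \norm{\xi_\omega}_F^2\le2\nu,\qquad
  \ip{\xi_\omega}{Z}=Z_\omega\ \ (Z\in T),\qquad
  \sum_\omega\xi_\omega\otimes\xi_\omega=\Id\ \text{ on }T,
\end{equation}
where $\xi\otimes\xi$ is the map $Z\mapsto\ip{\xi}{Z}\xi$.

\begin{proposition}[Strict source condition {\cite[lemma 3.1]{CR}}]\label{prop:cert}
Suppose that $P_\Omega$ is injective on $T$ and that some $Y=P_\Omega Y$
satisfies $P_TY=E$ and $\norm{P_{T^\perp}Y}\le\frac12$. Then
\begin{equation}\label{eq:breg}
  \norm{M+H}_*\ge\norm{M}_*+\ip{Y}{P_\Omega H}+\tfrac12\norm{P_{T^\perp}H}_*
  \quad\text{for all }H,
\end{equation}
and exact recovery holds.
\end{proposition}

\begin{proof}
Choose $Q\in T^\perp$ with $\norm{Q}\le1$ and
$\ip{Q}{H}=\norm{P_{T^\perp}H}_*$. Then $E+Q=Y+Q-P_{T^\perp}Y$ is a subgradient
of the nuclear norm at $M$, which gives \eqref{eq:breg}. If $M+H$ solves
\eqref{eq:nnm}, then $P_\Omega H=0$. Hence $H\in T$ by \eqref{eq:breg}, and $H=0$.
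\end{proof}

\section{Known results from matrix completion and probability}\label{sec:known}

Earlier constructions of $Y$ are of two kinds. The first expands the least
squares solution of $P_TY=E$ in an ordinary Neumann series~\cite{CR,CT}. It
needs a stronger incoherence condition and loses several logarithms. The
second is the golfing scheme of Gross~\cite{Gross}, see also~\cite{Recht}. It
corrects the residual repeatedly, each time with a fresh sample of rate
$\nu\log n$. Chen~\cite{Chen} brought in the norm $\norm{\cdot}_{\infty,2}$ and
obtained $p\gtrsim\nu\log^2n$ under \eqref{eq:inc} alone. A leave-one-out
analysis then reduced the number of fresh samples.

\begin{theorem}[Ding and Chen \cite{DC}]
Under \eqref{eq:inc}, exact recovery holds with high probability if
$p\ge C\nu\log(2\mu r)\log n$.
\end{theorem}

We shall not use this theorem, but we need the following published
inequalities. Throughout, $\ell:=\log n$ and $n$ is large. In this list $C$
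is an absolute constant.

\smallskip\noindent\textbf{(A) Matrix Chernoff and Bernstein
inequalities}~\cite{Tropp12}. Let $S$ be a sum of independent positive
semidefinite $d\times d$ matrices of norm at most $R$. If $\E S=\Id$, then
\[
  \PP(\lambda_{\min}(S)\le t)\le d\,e^{-(1-t+t\log t)/R},\qquad 0<t<1.
\]
If $\norm{\E S}\le s_0$, then $\PP(\norm{S}\ge s)\le d\,(es_0/s)^{s/R}$ for
$s\ge es_0$. Consequently, for $d\le n^2$, the largest norm among at most $2n$
such sums has $L^\ell$ norm at most $C(s_0+R\ell)$.

Let $X_i$ be independent centred $n\times n$ matrices with $\norm{X_i}\le R$. If
$\sum\E X_iX_i^\top$ and $\sum\E X_i^\top X_i$ have norm at most $\sigma^2$,
then $\norm{\sum X_i}\le C(\sigma\sqrt\ell+R\ell)$ with probability at least
$1-1/n$.

\smallskip\noindent\textbf{(B) Gaussian series.} Let $X=\sum g_iH_i$, with
independent standard normal $g_i$ and fixed $d\times d$ matrices $H_i$,
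$d\le n^2$. Put
\[
  \sigma^2=\max\Big\{\Big\|\sum H_iH_i^\top\Big\|,\Big\|\sum H_i^\top H_i\Big\|\Big\},
  \qquad v^2=\sup_{\norm{Q}_F\le1}\sum\ip{H_i}{Q}^2 .
\]
Tropp's second-order Khintchine inequality~\cite{Tropp18}, together with the
bound $(\sigma v)^{1/2}$ for his alignment parameter
from~\cite[proposition 4.6]{BBvH}, gives
\begin{equation}\label{eq:second}
  \mom{\norm{X}}{\ell}\le C\big(\sigma\ell^{1/4}+(\sigma v)^{1/2}\ell^{1/2}\big).
\end{equation}
If the entries of $X$ are independent, with standard deviations at most
$\sigma_*$, then by~\cite{BvH}
\begin{equation}\label{eq:bvh}
  \mom{\norm{X}}{\ell}\le C(\sigma+\sigma_*\sqrt\ell).
\end{equation}
(Apply the cited bounds on $\E\norm{X}$ to the symmetric dilation. Then use
Gaussian concentration, with Lipschitz constant at most $\min\{\sigma,v\}$ and
$\sigma_*$, respectively.) We pass to Gaussian series by the symmetrization
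inequality
$\mom{\norm{\sum(X_i-\E X_i)}}{\ell}\le\sqrt{2\pi}\,\mom{\norm{\sum g_iX_i}}{\ell}$
for independent $X_i$.

\smallskip\noindent\textbf{(C) Efron--Stein moment
inequality}~\cite[theorem 2]{BBLM}. Let $F$ be a function of independent
variables. Let $F^{(i)}$ arise by replacing the $i$th variable with an
independent copy, and let $\E'$ integrate over the copies. For $q\ge2$,
\[
  \mom{(F-\E F)_+}{q}\le
  C\sqrt q\,\Big\|\Big(\sum_i\E'(F-F^{(i)})_+^2\Big)^{1/2}\Big\|_{L^q}.
\]

\section{Beyond golfing: exact recovery by a Neumann series without
repetitions}\label{sec:main}

Fix $0<\delta\le1/11$ and choose $t\in(0,1)$ with
$1-t+t\log t\ge(1+\delta/2)/(1+\delta)$. Define
\begin{gather*}
  c_1=\min\{t/2,\delta/5\},\qquad c_2=c_1\delta/8,\qquad
  L_0=(1+\delta)\ell+c_2^{-1}\log(\mu r),\\
  N=\lceil n^2\nu L_0\rceil,\qquad L=\frac{N}{n^2\nu},\qquad
  K=\lceil\delta N\rceil,\qquad m=N+7K .
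\end{gather*}
From now on $C,c>0$ depend only on $\delta$ and may change from line to line,
and $n\ge n_0(\delta)$. We assume $m\le n^2$, which will follow from the
hypothesis of theorem~\ref{thm:main}. Then $1/n\le\nu\le1$ and
\begin{equation}\label{eq:sizes}
  (1+\delta)\log(nr)\le L_0\le L\le C\ell,\qquad
  m\le(1+8\delta)n^2\nu L_0\le2N .
\end{equation}

We first work with independent uniform positions $\omega_i=(a_i,b_i)$,
$i=1,\dots,m$. For $J\subset\{1,\dots,m\}$ we define the sampling operator
$R_J$ and the restricted Gram operator $G_J:T\to T$ by
\[
  p_J=\frac{|J|}{n^2},\qquad
  R_J=\frac1{p_J}\sum_{i\in J}e_{\omega_i}\otimes e_{\omega_i},\qquad
  G_J=P_TR_J|_T=\frac1{p_J}\sum_{i\in J}\xi_{\omega_i}\otimes\xi_{\omega_i}.
\]
Both have expectation $\Id$. Every index set $J$ below has at least $K$
elements, so that
\begin{equation}\label{eq:pJ}
  \delta\nu L\le p_J\le2\nu L .
\end{equation}
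Let $m_\omega$ be the number of $i\in J$ with $\omega_i=\omega$, and let
$\kappa_J=\max_\omega m_\omega$.

\begin{proposition}[Sampling a fixed matrix]\label{prop:fixed}
We have $\mom{\kappa_J}{\ell}\le C\ell/\log\ell$. For every fixed matrix $W$,
\[
  \mom{\norm{(R_J-\Id)W}}{\ell}\le
  C\Big(\frac{\norm{W}_{\infty,2}}{\sqrt{\nu\ell}}
       +\frac{\norm{W}_\infty}{\nu\sqrt{\log\ell}}\Big).
\]
\end{proposition}

\begin{proof}
Since $|J|\le n^2$, we have $\PP(\kappa_J\ge k)\le n^2/k!$. Put
$k_0=5\ell/\log\ell$. For $k>k_0$,
$(k/k_0)^\ell/k!\le\ell^{k/5}/k!\le\ell^{-k/2}$. Hence
$\E(\kappa_J/k_0)^\ell\le1+n^2\sum_{k>k_0}\ell^{-k/2}\le2$.

After symmetrization and conditioning on the sample, we have to estimate a
Gaussian matrix with independent entries of variance
$m_\omega W_\omega^2/p_J^2$. By (A) with $d=1$, the largest row or column sum of
$(m_\omega W_\omega^2)$ has $L^\ell$ norm at most
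$C(p_J\norm{W}_{\infty,2}^2+\ell\norm{W}_\infty^2)$. Moreover,
$\sigma_*\le\sqrt{\kappa_J}\,\norm{W}_\infty/p_J$. The claim follows from
\eqref{eq:bvh} and \eqref{eq:pJ}.
\end{proof}

The next theorem is the source of the constant one.

\begin{theorem}[Restricted injectivity]\label{thm:inj}
If $|J|=N$, then $G_J\succeq c_1\Id$ with probability at least $1-e^{-c_1L}$.
\end{theorem}

\begin{proof}
Write $H\in T$ as $H=xV^\top+Uy^\top$ with $V^\top y=0$. The two summands are
orthogonal, and $\norm{H}_F^2=\norm{x}_F^2+\norm{y}_F^2$. Denote the rows of
$x,y$ by $x_a,y_b$ and regard $x,y$ as vectors in $\R^n\otimes\R^r$. Since
$H_{ab}=\ip{x_a}{v_b}+\ip{u_a}{y_b}$, we get the splitting
\begin{equation}\label{eq:split}
  \ip{H}{G_JH}=\sum_ax_a^\top D_ax_a+\sum_by_b^\top D_b'y_b+2\ip{x}{Oy},
\end{equation}
where
\[
  D_a=\frac1{p_J}\sum_{i\in J:\,a_i=a}v_{b_i}v_{b_i}^\top,\qquad
  D_b'=\frac1{p_J}\sum_{i\in J:\,b_i=b}u_{a_i}u_{a_i}^\top,\qquad
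  O=\frac1{p_J}\sum_{i\in J}O_{\omega_i},
\]
and $O_{(a,b)}=(e_a\otimes v_b)(e_b\otimes u_a)^\top$, with Kronecker products.

Each diagonal block has mean $\Id$ and summands of norm at most $\nu/p_J=1/L$.
By (A), the choice of $t$ and \eqref{eq:sizes}, all $2n$ blocks are
$\succeq t\Id$ except with probability
\[
  2nr\exp\Big(-\frac{1+\delta/2}{1+\delta}L\Big)\le2e^{-\delta L/4}.
\]
Also by (A), their largest norm $D_*$ satisfies $\mom{D_*}{\ell}\le C$.

For the off-diagonal part, note that
$\ip{x}{(\E O)y}=\ip{xV^\top}{Uy^\top}=0$. Given the sample, the Gaussian series
$p_J^{-1}\sum g_iO_{\omega_i}$ has $\sigma^2\le D_*/L$. The matrices $O_\omega$
are pairwise orthogonal and $\norm{O_\omega}_F\le\nu$, so $v^2\le\kappa_J/L^2$.
Symmetrization, \eqref{eq:second} and proposition~\ref{prop:fixed} yield
\[
  \mom{\norm{O-\E O}}{\ell}\le
  C\Big(L^{-1/2}\ell^{1/4}+L^{-3/4}\Big(\frac{\ell}{\log\ell}\Big)^{1/4}\ell^{1/2}\Big)
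  \le\frac{C}{(\log\ell)^{1/4}}.
\]
This tends to zero. Since $L\le C\ell$, Markov's inequality gives
$\PP(\norm{O-\E O}>t/2)\le e^{-L}$. Outside the two exceptional events,
\eqref{eq:split} is at least $\frac t2\norm{H}_F^2$. Finally,
$2e^{-\delta L/4}+e^{-L}\le e^{-c_1L}$.
\end{proof}

We turn to the Neumann series. Put
\[
  \eta=\frac1{2\nu},\qquad\gamma=\frac{\eta}{n^2}\le\frac1{2n},\qquad
  A_i=\Id-\eta\,\xi_{\omega_i}\otimes\xi_{\omega_i}\quad\text{on }T .
\]
By \eqref{eq:frame}, $0\preceq A_i\preceq\Id$ and $\E A_i=(1-\gamma)\Id$. The
average of $A_i$ over $i\in J$ is $\Id-\gamma G_J$. Thus the $k$th term of
$G_J^{-1}=\gamma\sum_k(\Id-\gamma G_J)^k$ is an average of products of $k$
factors $A_i$. We keep only the products with distinct indices.

\begin{definition}
For $0\le k\le K$ let $S_k^J$ be the average of $A_{i_k}\cdots A_{i_1}$ over all
ordered $k$-tuples of \emph{distinct} indices in $J$, with $S_0^J=\Id$. The
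\emph{Neumann series without repetitions} is
\[
  W^J=\gamma\sum_{k=0}^{K-1}S_k^JE\in T .
\]
For a function $f$ of the sample, $\Sym_Jf$ denotes its average over all
permutations of $(\omega_i)_{i\in J}$.
\end{definition}

Each $S_k^J$ is a contraction. It is self-adjoint, as one sees by reversing
the tuples. We shall use two properties of $\Sym_J$. First, a function of draws
with distinct indices in $J$ has the same symmetrization whichever indices are
chosen. Second, $\E\varphi(\Sym_Jf)\le\E\varphi(f)$ for convex $\varphi$.

\begin{remark}
The $S_k^J$ are U-statistics, and these two properties are the classical means
of estimating them~\cite{Hoeffding}. The $A_i$ are steps of a randomized
Kaczmarz method~\cite{SV}, and averaged products without replacement are
studied in~\cite{RR}. U-statistic versions of the Neumann series of a Gram
matrix occur in the theory of higher order influence functions~\cite{Robins}.
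\end{remark}

We abbreviate $d_k=e^{-c_1\gamma k/4}$. Since $\delta L/2\le\gamma K\le C\ell$, we
have $d_K\le e^{-c_2L}$. A random variable $\beta\ge0$ is called
\emph{negligible} if
\[
  \mom{\beta}{q}\le Ce^{-c_1L/q}\qquad\text{for all }1\le q\le\ell .
\]
Averages of such variables, and sums of boundedly many, are again negligible.

\begin{proposition}[Decay of the terms]\label{prop:decay}
In each of the following cases there is a negligible $\beta$ such that the
estimate holds for all $0\le k\le K$:
\begin{enumerate}
\item[(i)] $\norm{S_k^J}\le d_k+\beta$ if $|J|\ge N+K$;
\item[(ii)] $\norm{S_k^JE}_\infty\le C\nu(1+\beta)$ if $|J|\ge2K$;
\item[(iii)] $\norm{S_k^JE}_\infty\le C\nu(d_k+\beta)$ if $|J|\ge N+2K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Fix the sample and a unit vector $w_0\in T$. Let $\pi$ be a uniformly random
ordering of $J$ and put $w_k=A_{\pi(k)}w_{k-1}$. Then $S_k^Jw_0=\E_\pi w_k$. Let
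$J_k$ be the set of indices not used in the first $k$ steps. Since
$A_i^2\preceq A_i$,
\[
  \E_\pi\big[\norm{w_{k+1}}_F^2\,\big|\,\pi(1),\dots,\pi(k)\big]
  \le\ip{w_k}{(\Id-\gamma G_{J_k})w_k}.
\]
Let $\mathcal E_k$ be the event that $G_{J_j}\succeq\frac{c_1}2\Id$ for all
$j<k$. It is determined by the first $k-1$ steps. Induction therefore gives
$\E_\pi[\norm{w_k}_F^2\mathbf 1_{\mathcal E_k}]\le(1-c_1\gamma/2)^k\le d_k^2$.

For $j<K$, the set $J_j$ contains the set $J_*$ of the last $N$ indices, and
$|J_j|\le2N$. Hence $G_{J_j}\succeq\frac12G_{J_*}$. As $\norm{w_k}_F\le1$, claim (i)
holds with $\beta=\PP_\pi(G_{J_*}\not\succeq c_1\Id)$. This variable lies in
$[0,1]$ and has mean at most $e^{-c_1L}$ by theorem~\ref{thm:inj}. So it is
negligible.

(ii) and (iii). We start from the telescoping identity
\[
  A_k\cdots A_1=(1-\gamma)^k\Id+\sum_{j=0}^{k-1}(1-\gamma)^j
  A_k\cdots A_{j+2}\big(A_{j+1}-(1-\gamma)\Id\big).
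\]
Divide $J$ into disjoint sets $J'$ and $B$ with $|B|=K$. In each summand we take
the index of the centred factor from $B$ and the others from $J'$. The first
property of $\Sym_J$ gives
\begin{equation}\label{eq:duhamel}
  S_k^JE=(1-\gamma)^kE-\Sym_J\big[Q_k(G_B-\Id)E\big],\qquad
  Q_k=\gamma\sum_{j=0}^{k-1}(1-\gamma)^jS^{J'}_{k-1-j}.
\end{equation}
We always have $\norm{Q_k}\le1$. In case (iii), part (i) gives moreover
$\norm{Q_k}\le Cd_k+\beta'$ with a negligible $\beta'$.

Condition on the draws in $J'$. The entry of $Q_k(G_B-\Id)E$ at $\omega$ equals
\[
  \frac1{p_B}\sum_{i\in B}w_{\omega_i}E_{\omega_i}-\ip{w}{E},
  \qquad w=Q_k\xi_\omega .
\]
By \eqref{eq:frame}, $\norm{w}_F^2\le2\nu\norm{Q_k}^2$ and
$\norm{w}_\infty\le2\nu\norm{Q_k}$. After division by $\nu\norm{Q_k}$, the entry is
therefore a sum of independent centred variables, bounded by $4/(\delta L)$ and
of total variance at most $2/(\delta L)$. Let $\zeta$ be the largest modulus of
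these normalized entries, over all $\omega$ and all $k\le K$ with $Q_k\ne0$. The
scalar Bernstein inequality gives
$\PP(\zeta>s)\le2n^4e^{-\delta Ls/7}$ for $s\ge1$. With $C_0=42/\delta$ this implies
\[
  \PP(\zeta>C_0+s)\le e^{-L}e^{-\delta Ls/7},\qquad s\ge0,
\]
so $(\zeta-C_0)_+$ is negligible. Both claims follow on inserting
\[
  \norm{Q_k(G_B-\Id)E}_\infty\le\nu\big(C_0\norm{Q_k}+(\zeta-C_0)_+\big)
\]
into \eqref{eq:duhamel}.
\end{proof}

Estimating the rows of $W^J$ through its largest entry would lose a factor
$\sqrt{\mu r}$. Instead we bound their mean length by a second moment
recursion, and use the entries only for the fluctuations.

\begin{proposition}[Rows and columns]\label{prop:rows}
Let $|J|=N+5K$ and $q_0=c_1\ell/(4\log\ell)$. Then
\[
  \mom{\norm{W^J}_{\infty,2}}{q_0}\le C\sqrt{\nu\log\ell}.
\]
\end{proposition}

\begin{proof}
By symmetry it suffices to treat rows. Write $W=W^J$.

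\emph{Step 1: the mean of one row.} Put $Z_k=A_k\cdots A_1E$ and
$\rho_k=\max_a\E|e_a^\top Z_k|^2$. The formula for $P_T$ shows that
\[
  |e_a^\top\xi_{(a',b)}|^2\le(P_U)_{aa'}^2+\nu\mathbf 1_{\{a=a'\}}.
\]
The right-hand side does not depend on $b$, and its sum over $a'$ is at most
$2\nu$. Since $Z_{k+1}=Z_k-\eta(Z_k)_{\omega_{k+1}}\xi_{\omega_{k+1}}$, we obtain
\begin{align*}
  \E|e_a^\top Z_{k+1}|^2
  &=(1-2\gamma)\,\E|e_a^\top Z_k|^2
    +\eta\gamma\sum_\omega\E(Z_k)_\omega^2\,|e_a^\top\xi_\omega|^2\\
  &\le(1-2\gamma+2\nu\eta\gamma)\rho_k=(1-\gamma)\rho_k .
\end{align*}
Every term in the average $S_k^JE$ has the law of $Z_k$. Hence
\begin{equation}\label{eq:mean}
  \E|e_a^\top W|\le\gamma\sum_k(1-\gamma)^{k/2}\sqrt\nu\le2\sqrt\nu .
\end{equation}

\emph{Step 2: resampling one draw.} Let $W^{(i)}$ arise by replacing $\omega_i$
with an independent copy $\omega_i'$, and put
\[
  \Gamma=\sup_{w\in T,\ \norm{w}_F\le1}
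  \Big(\sum_{i\in J}\E'\ip{w}{W-W^{(i)}}^2\Big)^{1/2}.
\]
Let $\Theta^i_{jl}(\omega)$ be the average of
\[
  A_{i_1}\cdots A_{i_j}(\xi_\omega\otimes\xi_\omega)A_{i_{j+1}}\cdots A_{i_{j+l}}E
\]
over distinct indices in $J\setminus\{i\}$. The index $i$ occupies a given place
of a random tuple with probability $1/|J|$. Therefore
\begin{equation}\label{eq:diff}
  W-W^{(i)}=-\frac{\gamma\eta}{|J|}\sum_{j+l\le K-2}
  \big(\Theta^i_{jl}(\omega_i)-\Theta^i_{jl}(\omega_i')\big).
\end{equation}

For given $j,l$, choose a uniformly random partition $J=I_1\cup I_2\cup I_3$
with $|I_3|=K$ and
\[
  (|I_1|,|I_2|)=\begin{cases}(N+2K,\,2K),&j\ge l,\\(2K,\,N+2K),&j<l.\end{cases}
\]
Thus the longer product receives the large part of the sample. Let $\E_I$ be
the average over the partition. Given $i\in I_3$, the sets $I_1,I_2$ are
uniformly distributed disjoint subsets of $J\setminus\{i\}$. Hence
\[
  \ip{w}{\Theta^i_{jl}(\omega)}=\frac{|J|}{K}\,
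  \E_I\Big[\mathbf 1_{\{i\in I_3\}}(S_j^{I_1}w)_\omega\,(S_l^{I_2}E)_\omega\Big].
\]
For every $z\in T$ we have
$\sum_{i\in J}z_{\omega_i}^2\le p_J\norm{G_J}\norm{z}_F^2$ and
$\sum_{i\in J}\E'z_{\omega_i'}^2=p_J\norm{z}_F^2$. We apply this to
$z=S_j^{I_1}w$. Minkowski's inequality and \eqref{eq:diff} give
\[
  \Gamma\le\frac{\gamma\eta}{K}\sqrt{p_J}\,\big(1+\norm{G_J}^{1/2}\big)
  \sum_{j,l<K}\E_I\big[\norm{S_j^{I_1}}\,\norm{S_l^{I_2}E}_\infty\big].
\]

We use $\norm{S_j^{I_1}}\le1$ together with proposition~\ref{prop:decay}, parts
(i) and (ii) if $j\ge l$ and part (iii) otherwise. This bounds each term of the
last sum by $C\nu(d_{\max\{j,l\}}+\beta)$, with one negligible $\beta$ for all
$j,l$. Furthermore,
\[
  \frac{\gamma\eta}{K}=\gamma^2\frac{n^2}{K}\le\frac{\gamma^2}{\delta\nu L},\qquad
  \gamma^2\sum_{j,l}d_{\max\{j,l\}}\le\Big(\gamma\sum_j\sqrt{d_j}\Big)^2\le C,
  \qquad\gamma K\le C\ell .
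\]
It follows that $\Gamma\le C\sqrt{\nu/\ell}\,(1+\norm{G_J}^{1/2})(1+\ell^2\beta)$.
By (A), $\mom{\norm{G_J}}{\ell}\le C$. By the choice of $q_0$,
$\mom{\beta}{2q_0}\le C\ell^{-2}$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:Gamma}
  \mom{\Gamma}{q_0}\le C\sqrt{\nu/\ell}.
\end{equation}

\emph{Step 3: the largest row.} For a set $\mathcal A$ of rows put
$F_{\mathcal A}=\max_{a\in\mathcal A}|e_a^\top W|$. This is a maximum of
$\ip{w}{W}$ over a fixed subset of the unit ball of $T$. If $w$ attains it, then
$F_{\mathcal A}-F_{\mathcal A}^{(i)}\le\ip{w}{W-W^{(i)}}$. By (C) and
\eqref{eq:Gamma}, every $\mathcal A$ therefore satisfies
\[
  \mom{(F_{\mathcal A}-\E F_{\mathcal A})_+}{q_0}\le s:=C\sqrt{q_0\nu/\ell}.
\]
If $\mathcal A$ is a union of at most $e^{q_0}$ sets $\mathcal A_j$, this implies
$\E F_{\mathcal A}\le\max_j\E F_{\mathcal A_j}+es$. Starting from single rows, we
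reach the set of all rows by at most $C\ell/q_0$ rounds of such unions. With
\eqref{eq:mean} we conclude that
\[
  \mom{\max_a|e_a^\top W|}{q_0}\le2\sqrt\nu+C\frac{\ell}{q_0}s+s
  \le C\sqrt{\nu\log\ell}.\qedhere
\]
\end{proof}

We can now assemble the source element. Divide $\{1,\dots,m\}$ into sets
$J,B,B'$ with $|J|=N+5K$ and $|B|=|B'|=K$, and put
\[
  Y_1=\Sym_{J\cup B}\big[R_BW^J\big],\qquad Z=S_K^{J\cup B}E .
\]
The matrix $Y_1$ is supported on the sampled positions.

\begin{theorem}[Approximate source element]\label{thm:approx}
We have $P_TY_1=E-Z$. With probability at least $1-n^{-c}$,
\[
  \norm{P_{T^\perp}Y_1}\le\tfrac14\qquad\text{and}\qquad
  \norm{Z}_\infty\le\nu e^{-c_2L/2}.
\]
\end{theorem}

\begin{proof}
The operator $\gamma G_B$ is the average of $\Id-A_i$ over $i\in B$. Hence
\[
  \Sym_{J\cup B}[\gamma G_BS_k^J]=S_k^{J\cup B}-S_{k+1}^{J\cup B}.
\]
Summing over $k<K$ gives $P_TY_1=E-Z$. By proposition~\ref{prop:decay}(iii),
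$\E\norm{Z}_\infty\le C\nu e^{-c_2L}$, so the bound on $Z$ follows from Markov's
inequality.

Since $W^J\in T$, we have
\[
  \norm{P_{T^\perp}Y_1}\le\Sym_{J\cup B}\Phi,\qquad\Phi:=\norm{(R_B-\Id)W^J}.
\]
In $\Phi$ the two factors are independent. Proposition~\ref{prop:decay}(iii)
gives $\norm{W^J}_\infty\le C\nu(1+\ell\beta)$ with a negligible $\beta$. Let
$\mathcal G$ be the event that $\ell\beta\le1$ and
$\norm{W^J}_{\infty,2}\le\sqrt\nu\,\ell^{1/4}$. It depends only on the draws in
$J$. By proposition~\ref{prop:rows},
\[
  \PP(\mathcal G^c)\le C\ell e^{-c_1L}+\big(C\ell^{-1/4}\sqrt{\log\ell}\big)^{q_0}
  \le n^{-c}.
\]

We apply proposition~\ref{prop:fixed} conditionally on the draws in $J$. First,
it shows that $\mom{\Phi}{2}\le C$. Second, on $\mathcal G$ the conditional
$L^\ell$ norm of $\Phi$ is at most $C/\sqrt{\log\ell}\le1/(8e)$. Since
$(\Phi-\frac18)_+\le(8\Phi)^\ell$, we get
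\[
  \E(\Phi-\tfrac18)_+\le e^{-\ell}+C\,\PP(\mathcal G^c)^{1/2}\le n^{-c}.
\]
By convexity the same bound holds for $\Sym_{J\cup B}\Phi$ in place of $\Phi$.
Markov's inequality finishes the proof.
\end{proof}

The residual $Z$ is removed with the inverse of the restricted Gram operator,
as in~\cite{LST}. This costs a factor $\sqrt{\mu r}$, which is paid for by the
term $c_2^{-1}\log(\mu r)$ in $L_0$.

\begin{theorem}[Exact source element]\label{thm:exact}
Let $\Omega_0=\{\omega_1,\dots,\omega_m\}$. With probability at least $1-n^{-c}$,
there is a matrix $Y$ supported on $\Omega_0$ with $P_TY=E$ and
$\norm{P_{T^\perp}Y}\le\frac12$, and moreover
\begin{equation}\label{eq:rinj}
  \norm{H}_F\le C\nu^{-1/2}\norm{P_{\Omega_0}H}_F\qquad\text{for all }H\in T .
\end{equation}
\end{theorem}

\begin{proof}
Fix $I\subset J$ with $|I|=N$, and write $R=R_I$ and $G=G_I$. Then $R-\Id$ is
entrywise multiplication by a matrix $\Delta$, which is the image of the
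all-ones matrix under $R-\Id$. By theorem~\ref{thm:inj},
proposition~\ref{prop:fixed} and $n\nu\ge1$, the bounds
\[
  G\succeq c_1\Id,\qquad\kappa_I\le\ell,\qquad\norm{\Delta}\le C\sqrt{n/\nu}
\]
hold with probability at least $1-n^{-c}$. We condition on draws in $J\cup B$
for which these bounds and those of theorem~\ref{thm:approx} hold. Then
\eqref{eq:rinj} follows from
$\ip{H}{GH}\le(\kappa_I/p_I)\norm{P_{\Omega_0}H}_F^2$.

Define
\[
  Y_2=R_{B'}Z-RG^{-1}(G_{B'}-\Id)Z .
\]
This matrix is supported on $\Omega_0$, and $P_TY_2=Z$. Furthermore,
\[
  P_{T^\perp}Y_2=P_{T^\perp}\Psi\big((R_{B'}-\Id)Z\big),\qquad
  \Psi(H):=H-(R-\Id)G^{-1}P_TH .
\]
The matrix $\Psi((R_{B'}-\Id)Z)$ is the centred sum of the independent matrices
$p_{B'}^{-1}Z_{\omega_i}\Psi(e_{\omega_i})$, $i\in B'$. Since
\[
  \norm{RG^{-1}\xi_\omega}_F^2\le\frac{\kappa_I}{p_I}\ip{\xi_\omega}{G^{-1}\xi_\omega}\le C
  \qquad\text{and}\qquad\norm{G^{-1}\xi_\omega}_F\le C,
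\]
the summands have norm at most $C\norm{Z}_\infty/p_{B'}$.

To bound the variance, take a unit vector $x\in\R^n$ and let $z_b$ be the $b$th
column of $\diag(x)\Delta$. Then $(R-\Id)(xe_b^\top)=z_be_b^\top$ and
$\norm{P_T(z_be_b^\top)}_F^2\le|U^\top z_b|^2+\nu|z_b|^2$. Also
$\norm{U^\top\diag(x)}_F^2\le\nu$. Hence
\begin{align*}
  \sum_\omega|x^\top\Psi(e_\omega)|^2
  &=\sum_b\norm{\Psi^*(xe_b^\top)}_F^2\\
  &\le2n+\frac2{c_1^2}\Big(\norm{U^\top\diag(x)\Delta}_F^2
       +\nu\norm{\diag(x)\Delta}_F^2\Big)\\
  &\le2n+\frac{4\nu}{c_1^2}\norm{\Delta}^2\le Cn .
\end{align*}
By symmetry the same bound holds for $\sum_\omega|\Psi(e_\omega)x|^2$. So the
Bernstein inequality in (A) applies with
$\sigma^2=Cn\norm{Z}_\infty^2/p_{B'}$. With probability at least $1-1/n$ it gives
\[
  \norm{P_{T^\perp}Y_2}\le C\Big(\sqrt{\frac n\nu}+\frac1\nu\Big)\norm{Z}_\infty
  \le C\sqrt{\mu r}\,e^{-c_2L_0/2}\le Cn^{-c_2/2}\le\tfrac14 .
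\]
Thus $Y=Y_1+Y_2$ has the required properties.
\end{proof}

\begin{theorem}[Exact recovery]\label{thm:main}
For every $\theta\in(0,1]$ there are $C_\theta,c_\theta>0$ and $n_\theta$ with the
following property. Let $n\ge n_\theta$, let $M\in\R^{n\times n}$ have rank $r$
and satisfy \eqref{eq:inc}, and let
\begin{equation}\label{eq:main}
  1\ge p\ge\frac{\mu r}{n}\big((1+\theta)\log n+C_\theta\log(\mu r)\big).
\end{equation}
Then $M$ is the unique solution of \eqref{eq:nnm} with probability at least
$1-n^{-c_\theta}$.
\end{theorem}

\begin{proof}
Take $\delta=\theta/11$ and $C_\theta=2/c_2$. Since
$(1+9\delta)(1+\delta)\le1+\theta$, condition \eqref{eq:main} gives
$p\ge(1+9\delta)\nu L_0$. By \eqref{eq:sizes},
\[
  m\le\frac{1+8\delta}{1+9\delta}\,pn^2\le n^2 .
\]
As $pn^2\ge n$, the scalar Chernoff bound gives $|\Omega|\ge m$ with probability
at least $1-e^{-cn}$. Both $\Omega$ and $\Omega_0$ are uniformly distributed given
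their cardinalities, and $|\Omega_0|\le m$. They can therefore be coupled so
that $\Omega_0\subset\Omega$ whenever $|\Omega|\ge m$. Now apply
theorem~\ref{thm:exact} and proposition~\ref{prop:cert}.
\end{proof}

\begin{corollary}[Optimal order]\label{cor:order}
There is an absolute constant $C$ such that, for all $n\ge2$ and $\tau\ge1$, the
conditions \eqref{eq:inc} and $1\ge p\ge C\tau\mu r\log(n)/n$ imply exact
recovery with probability at least $1-n^{-\tau}$.
\end{corollary}

\begin{proof}
For large $C$ the condition on $p$ forces $\mu r\le n$ and $n\ge n_\theta$, where
we take $\theta=1$. It also forces $p\ge jp_0$, where $p_0$ is the right-hand
side of \eqref{eq:main} and $j=\lceil\tau/c_\theta\rceil$. Thus $\Omega$ can be
coupled so as to contain $j$ independent samples of rate $p_0$. Exact recovery
persists when the sample is enlarged, so it fails with probability at most
$n^{-jc_\theta}$.
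\end{proof}

\begin{remark}
Both statements apply to $n_1\times n_2$ matrices after padding with zeros. One
takes $n=\max\{n_1,n_2\}$ and $\mu r=n\nu$, where $\nu$ bounds all $|u_a|^2$ and
$|v_b|^2$.
\end{remark}

\section{Relation between the recovery condition and identifiability}\label{sec:lower}

We compare \eqref{eq:main} with what an arbitrary method can achieve. The
argument is that of~\cite{CT}, arranged so that it counts $nr$ unknown signs.

\begin{proposition}[Lower bound]\label{prop:lower}
Fix $\theta\in(0,1)$. Let $\mu\ge2$, $r$ and $p$ depend on $n$, with
$\nu\log n\to0$ and
\[
  p\le(1-\theta)\,\frac{\mu r}{n}\,(\log n+\log r).
\]
For every estimator based on $(\Omega,P_\Omega M)$ there are matrices $M$ of rank
$r$ satisfying \eqref{eq:inc} which it recovers with probability tending to
zero.
\end{proposition}

\begin{proof}
Put $k=\lceil1/\nu\rceil$, so that $rk\le n$. Let the columns of $V$ be the
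normalized indicators of $r$ disjoint blocks of $k$ indices. Let $M=XV^\top$,
where $X\in\{\pm1\}^{n\times r}$ is uniformly distributed. By (A),
$X^\top X\succeq\frac n2\Id$ except with probability $re^{-n/(8r)}\to0$. In that
case $M$ has rank $r$, and the projection $X(X^\top X)^{-1}X^\top$ onto its
column space has diagonal entries at most $2r/n\le\nu$. The projection onto its
row space has diagonal entries at most $1/k\le\nu$. So \eqref{eq:inc} holds.

The sign $X_{aj}$ affects only the $k$ entries of row $a$ in block $j$. None of
them is observed with probability $s=(1-p)^k\ge(nr)^{-1+\theta/2}$, for large
$n$, and these $nr$ events are independent. Given the data, the unobserved
signs are still uniform. Any estimator is therefore correct with probability
at most $(1-s/2)^{nr}\to0$. The claim follows by averaging over those $X$ with
$X^\top X\succeq\frac n2\Id$.
\end{proof}

For $\mu\ge2$ and $\mu r=n^{o(1)}$, theorem~\ref{thm:main} and
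proposition~\ref{prop:lower} locate the threshold at
\[
  p=(1+o(1))\,\frac{\mu r\log n}{n}.
\]
Above it, \eqref{eq:nnm} recovers each fixed matrix of the class with
probability tending to one. Below it, no method does so. This is a statement
about the worst matrix in the class; particular matrices may be recoverable
from fewer entries.

\section{Application to Tikhonov regularization with noisy entries}\label{sec:tikh}

Suppose that the data $g^\varepsilon$ are supported on $\Omega$ and satisfy
$\norm{g^\varepsilon-P_\Omega M}_F\le\varepsilon$. Let $X^{\alpha,\varepsilon}$
minimize
\[
  \tfrac12\norm{P_\Omega X-g^\varepsilon}_F^2+\alpha\norm{X}_* .
\]
It is known that a strict source condition and restricted injectivity lead to
a linear rate~\cite{CP,GHS}. We include the short argument, which now applies
under \eqref{eq:main}.

\begin{proposition}[A priori parameter rule]
Under the hypotheses of theorem~\ref{thm:main}, the following holds with
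probability at least $1-n^{-c_\theta}$. For all $\varepsilon>0$ and all such data,
the choice $\alpha=\varepsilon/\sqrt n$ gives
$\norm{X^{\alpha,\varepsilon}-M}_F\le C\sqrt{n/\nu}\;\varepsilon$, where $C$ depends
only on $\theta$.
\end{proposition}

\begin{proof}
We work on the event from the proof of theorem~\ref{thm:main}. There
$\norm{Y}=1$, so $\norm{Y}_F\le\sqrt n$. Put $H=X^{\alpha,\varepsilon}-M$ and
$\rho=\norm{P_\Omega X^{\alpha,\varepsilon}-g^\varepsilon}_F$. Then
$\norm{P_\Omega H}_F\le\rho+\varepsilon$. Minimality and \eqref{eq:breg} give
\[
  \tfrac12\rho^2+\tfrac\alpha2\norm{P_{T^\perp}H}_*
  \le\tfrac12\varepsilon^2+\varepsilon(\rho+\varepsilon).
\]
Hence $\rho\le3\varepsilon$ and $\norm{P_{T^\perp}H}_*\le4\sqrt n\,\varepsilon$. It
follows that $\norm{P_\Omega P_TH}_F\le8\sqrt n\,\varepsilon$, and \eqref{eq:rinj}
bounds $\norm{P_TH}_F$.
\end{proof}

\section{Conclusion}\label{sec:concl}

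Under the standard incoherence condition alone, nuclear norm minimization
completes a matrix from $O(\mu rn\log n)$ random entries. This is the order
that every method needs. For $\mu r=n^{o(1)}$ and $\mu\ge2$, the convex
relaxation does not even lose a constant factor. The proof uses the diagonal
splitting from the theory of exact support recovery, and a Neumann series.
Deleting the repeated observations from the series makes the fresh samples of
successive golfing rounds unnecessary.

Two questions remain open. If $\mu r$ grows like a power of $n$, we have
determined the order of the threshold but not its constant: the sufficient
condition contains $C_\theta\log(\mu r)$ where the necessary one contains
$\log r$. Also, our source element need not be the one of least norm. We have
therefore not shown that the Tikhonov minimizers have rank exactly $r$, which
would be the full analogue of the support recovery in~\cite{LST}.

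\end{document}
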